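\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\diag}{diag}

\begin{document}

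\title[Defining relations of matrix invariants]{Nil algebras and defining relations of invariants of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the degrees of the defining relations of the algebra of invariants of $d$ matrices of size $n\times n$. The bound is cubic in $n$ and independent of $d$, and it yields an explicit finite presentation for all $n$ and $d$. The top degree of a defining relation is shown to be exactly $12$ for $d\geq2$ matrices of size $3$, exactly $20$ for $d\geq 2$ matrices of size $4$, and exactly $30$ for two matrices of size $5$. This proves a conjecture of Hoge in these cases. As an application, we obtain a linear bound for the relations of the invariant commuting varieties and the Calogero-Moser spaces.
\end{abstract}

\maketitle

\section{Introduction}

A finite-dimensional complex representation of an associative algebra is determined, up to semisimplification, by its character. Traces therefore serve as coordinates on the variety of semisimple representations of a given dimension, and to describe this variety one has to find the equations that the traces satisfy. The universal case is that of a free algebra.

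An $n$-dimensional representation of $F=\CC\langle x_1,\dots,x_d\rangle$ is a $d$-tuple of $n\times n$ matrices. The coordinate ring in question is the algebra $C_{nd}$ of polynomial functions on such tuples which are invariant under simultaneous conjugation. Procesi~\cite{Pr} and Razmyslov~\cite{Ra} presented $C_{nd}$ by infinitely many generators, the traces of words, and infinitely many relations, which come from the Cayley-Hamilton theorem. Words of length at most $n^2$ suffice as generators. To obtain a finite presentation one must also know where the relations stop. We write $\beta(n,d)$ for the largest degree of a relation in a minimal homogeneous presentation of $C_{nd}$.

This number has been found only when all the relations could be computed. They are known for $n=2$ and every $d$ (see~\cite{Dr}), and their degrees are at most $6$. The algebra $C_{32}$ has one relation, of degree $12$~\cite{Na,ADS}. Benanti and Drensky~\cite{BD} found the relations of lowest degree of $C_{3d}$. Hoge~\cite{Ho} computed a presentation of $C_{33}$, obtained $\beta(3,3)=12$, and conjectured that
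\begin{equation}\label{hoge}
\beta(n,d)\leq n(n+1)\qquad\text{for all $n$ and $d$.}
\end{equation}
The general estimate that he deduced from a theorem of Derksen~\cite{De} is much larger:
\begin{equation}\label{derksen}
\beta(n,d)\leq (d-1)n^4+(3-d)n^2-1.
\end{equation}

For $C_{42}$, a minimal set of $32$ generators is due to Drensky and Sadikova~\cite{DS}, and the relations up to degree $14$ to Drensky and La~Scala~\cite{DL}. Eshmatov, Garc\'ia-Mart\'inez and Turdibaev~\cite{EGT} completed the presentation by a computer calculation based on the necklace Poisson bracket. Their main theorem gives $105$ defining relations, the last of degree $20$. As in~\cite{Ho}, the list is shown to be complete by comparison with a known Hilbert series, so each pair $(n,d)$ requires a new calculation.

In this paper we give a finite presentation of $C_{nd}$ for all $n$ and $d$. Theorem~\ref{main} shows that degree $20$ is enough for \emph{any} number of $4\times4$ matrices. More precisely,
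\[
\beta(3,d)=12\quad\text{and}\quad\beta(4,d)=20\quad\text{for all }d\geq2,\qquad \beta(5,2)=30.
\]
Thus~\eqref{hoge} holds for $n\leq4$. It also holds for $C_{52}$, whose generators are known~\cite{Dj} and whose relations are left as an open problem in~\cite{EGT}. For $n\geq5$ and all $d$ we replace~\eqref{derksen} by
\[
\beta(n,d)\leq \tfrac16\,n(n-1)(2n+5).
\]
In the other direction, we prove that for large $d$ the number $\beta(n,d)$ is at least twice the Nagata-Higman index. Hence the right-hand side of~\eqref{hoge} cannot be lowered for any $n\geq2$, and Hoge's conjecture implies Kuzmin's conjecture on nil algebras. We also check that $105$ is the least possible number of relations for $C_{42}$.

The proof is an induction on the size of the matrices, outlined in Subsection~\ref{ss:overview}. It uses neither Hilbert series nor Gr\"obner bases. Apart from the fundamental theorems, its inputs are published results on generators and on nilpotency indices, some of which were obtained by computer.

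The same argument applies to commuting matrices. In Section~\ref{applications} we show that the $n$-th invariant commuting variety and the $n$-th Calogero-Moser space are defined by relations of degree at most $3n-3$ for $n\geq3$.

\section{Preliminaries}

Throughout, $d\geq2$. Let $F_m$ be the span of the words of length $m$ in $F$, and put $V=F_1$ and $F_+=\bigoplus_{m\geq1}F_m$. The length of a word $w$ is $|w|$. The space $\N=F_+/[F,F]$ has the non-empty necklaces as a basis, and $t(f)$ denotes the class of $f$ in it. The polynomial algebra $S=\Sym(\N)$ is graded by length, and $\mm$ is its ideal of elements without constant term. Let $K$ be the kernel of the homomorphism $S\to C_{nd}$ sending $t(f)$ to the trace $\Tr f$ of $f$ evaluated on generic matrices.

We shall also work in $\Sym(F_+)$. To distinguish its product from that of $F$, we write it as $\odot$, and we put $f^{[k]}=f\odot\dots\odot f$ with $k$ factors. These powers span $\Sym^k(F_+)$. For $a\in F_+$, let $\LL_a$ and $\RR_a$ be the derivations of $\Sym(F_+)$ extending $f\mapsto af$ and $f\mapsto fa$. Define a linear map $E\colon\Sym(F_+)\to S$ by
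\[
E(f_1\odot\dots\odot f_k)=\sum_{\sigma\in S_k}\sgn(\sigma)\prod_{(i_1\dots i_r)}t(f_{i_1}\cdots f_{i_r}),
\]
where the product runs over the cycles of $\sigma$, fixed points included. A new point is either fixed or inserted just before (equivalently, just after) an old one. Hence
\begin{equation}\label{recursion}
E(a\odot\xi)=t(a)E(\xi)-E(\LL_a\xi)=t(a)E(\xi)-E(\RR_a\xi).
\end{equation}
Counting the $k$-cycles gives
\begin{equation}\label{linear}
E(f^{[k]})\equiv(-1)^{k-1}(k-1)!\,t(f^k)\pmod{\mm^2}.
\end{equation}

\begin{theorem}[\cite{Pr,Ra}]\label{fundamental}
The map $S\to C_{nd}$ is surjective, and the ideal $K$ is generated by $E(\Sym^{n+1}(F_+))$.
\end{theorem}

By~\eqref{recursion}, $K$ contains $E(\Sym^k(F_+))$ for every $k>n$.

\subsection{Nil algebras}
Let $\Nil_n$ be the linear span of the powers $f^n$ with $f\in F_+$. It is a graded subspace, and it is known to be a two-sided ideal. To see this, note that it contains $D_f(a)=\sum_{i+j=n-1}f^iaf^j$ for $a\in F_+$, and hence also the derivative $D'_f(a)$ of this expression with respect to $f$ in the direction $f^2$. Now
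\[
D_f(fa-af)=f^na-af^n,\qquad 2D'_f(a)-(n-2)D_f(fa+af)=n(f^na+af^n).
\]

Let $N(n,d)$ be the least $N$ with $F_N\subseteq\Nil_n$. The Nagata-Higman index is $N(n)=\max_dN(n,d)$. Kuzmin~\cite{Ku} and Razmyslov~\cite{Ra} proved, respectively, the inequalities
\[
\tfrac12n(n+1)\leq N(n,d)\leq n^2,
\]
and Goel~\cite{Go} has recently lowered $n^2$ to $n^2-2$ for $n\geq3$. Kuzmin conjectured that the first inequality is an equality. This is classical for $n\leq3$ (see~\cite{DF}). It was proved by Vaughan-Lee~\cite{VL} for $n=4$, and by Shestakov and Zhukavets~\cite{SZ} for $(n,d)=(5,2)$.

\subsection{Generators and defining relations}\label{ss:generators}
Fix a minimal homogeneous generating set of $C_{nd}$. It gives $C_{nd}=P/I$, where $P$ is a graded polynomial algebra with maximal homogeneous ideal $\nn$, and $I\subseteq\nn^2$. Then $\beta(n,d)$ is the largest degree occurring in $I/\nn I$, or $0$ if $I=0$.

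A functional on $F_m$ is \emph{cyclic} if it is invariant under rotation of words. Let $Q_m(n,d)$ be the space of cyclic functionals on $F_m$ vanishing on $F_m\cap\Nil_{n+1}$. By Theorem~\ref{fundamental} and~\eqref{linear}, these are the maps $w\mapsto\ell(\Tr w)$, where $\ell$ is a functional on the invariants of degree $m$ which kills the decomposable ones. So $Q_m(n,d)$ is dual to the space of generators of degree $m$. By polarization its elements vanish on $F_+\Nil_n$, and therefore
\begin{equation}\label{commutators}
Q_m(n,d)=0\quad\text{and}\quad F_m=[V,F_{m-1}]+F_m\cap\Nil_{n+1}\qquad\text{for }m>N(n,d).
\end{equation}

We use three known facts about generators.
\begin{itemize}
\item For large $d$ there is a generator of degree $N(n)$ (see~\cite{DF}).
\item The algebra $C_{42}$ has a generator of degree $10$~\cite{DS}.
\item The generators of degree $6$ of $C_{3d}$ form the $\GL_d$-module $W(3,3)\oplus W(3,1^3)$, where $W(\lambda)$ is irreducible of highest weight $\lambda$ (\cite{AP}, see also~\cite{BD}).
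\end{itemize}
Extending functionals by zero shows that $Q_m(n,d)\neq0$ implies $Q_m(n,d+1)\neq0$.

The next lemma is a trace version of Kuzmin's example. We identify $F_m^*$ with the degree $m$ part of the tensor algebra of $V^*$, and write $\cyc$ for the sum of the $m$ rotations.

\begin{lemma}\label{kuzmin}
For $n\geq2$ and $\tau,\alpha_1,\dots,\alpha_n\in V^*$, the functional
\begin{equation}\label{model}
\cyc\sum_{\sigma\in S_n}\sgn(\sigma)\,\tau^{\sigma(1)-1}\alpha_1\cdots\tau^{\sigma(n)-1}\alpha_n
\end{equation}
lies in $Q_{n(n+1)/2}(n,d)$. In particular, $Q_6(3,2)\neq0$ and $Q_{15}(5,2)\neq0$.
\end{lemma}

\begin{proof}
Let $H$ be the quotient of $\CC[z_1,\dots,z_n]$ by the symmetric polynomials without constant term. Its component of degree $\binom n2$ is the sign representation, and is spanned by $z_2z_3^2\cdots z_n^{n-1}$. Represent $v\in V$ by the matrix
\[
\tau(v)\diag(z_1,\dots,z_n)+\sum_{i<n}\alpha_i(v)e_{i,i+1}+\varepsilon\alpha_n(v)e_{n1}
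\]
over $H[\varepsilon]/(\varepsilon^2)$. The traces of non-empty words are multiples of $\varepsilon$, so decomposable invariants vanish on these matrices. On words of length $n(n+1)/2$, the trace is $\varepsilon z_2z_3^2\cdots z_n^{n-1}$ times~\eqref{model}. This proves the first claim. If $n$ is odd, $\tau=x_1^*$ and all $\alpha_i=x_2^*$, then~\eqref{model} takes the value $n$ on $x_2\,x_1x_2\cdots x_1^{n-1}x_2$.
\end{proof}

\section{Description of the inductive approach}

\subsection{Overview}\label{ss:overview}
A minimal relation of degree $m$ is detected by a functional on $K/\mm K$, and~\eqref{recursion} imposes linear equations on such functionals. When $m>2N(n,d)$, we can subtract an obvious solution of these equations so that the remainder vanishes whenever one of its arguments is a long word. If we then freeze an argument of maximal length, we obtain a solution of the equations for matrices of size $n-1$. This gives a recursive bound. A closer look at the frozen word makes the bound exact for $C_{4d}$ and $C_{52}$.

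\subsection{Balanced functionals}
A functional on a graded subspace of $\Sym(F_+)$ has \emph{weight} $m$ if it vanishes on every product of words whose total length is not $m$. All our functionals have a weight.

\begin{definition}
A functional $\psi$ on $\Sym^{>n}(F_+)=\bigoplus_{k>n}\Sym^k(F_+)$ is \emph{balanced of level $n$} if
\begin{equation}\label{balanced}
\psi(a\odot\xi)=\psi(\LL_a\xi)=\psi(\RR_a\xi)\qquad\text{for all }a\in F_+,\ \xi\in\Sym^{>n}(F_+).
\end{equation}
A \emph{$k$-form} on an ideal $M\subseteq F_+$ is a functional $\theta$ on $\Sym^k(M)$. It is \emph{rigid} if $\theta\circ\LL_a=\theta\circ\RR_a=0$ for all $a\in F_+$. The \emph{height} of a non-zero form is the greatest length of a word $w$ with $\theta(w\odot-)\neq0$. Unless stated otherwise, $M=F_+$.
\end{definition}

By~\eqref{balanced}, a balanced functional of level $n$ is determined by its restriction to $\Sym^{n+1}(F_+)$. A cyclic functional $\ell$ on $F_m$, extended by zero to $F$, defines a functional $\psi_\ell$ by $\psi_\ell(f^{[k]})=(k-1)!\,\ell(f^k)$. It is balanced, because for $\xi=f^{[k]}$ all three terms of~\eqref{balanced} equal $k!\,\ell(af^k)$. We call the functionals $\psi_\ell$ \emph{trivial}.

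Let $b(n,d)$ be the supremum of the weights of the non-trivial balanced functionals of level $n$. Let $g(n,d)$ be the supremum of the weights of the non-zero rigid $n$-forms. The supremum of the empty set is taken to be $0$.

\begin{lemma}\label{compare}
We have $\beta(n,d)\leq b(n,d)$. Moreover, $g(1,d)=1$, and for $n\geq2$
\begin{equation}\label{gbound}
g(n,d)\leq\max\{b(n-1,d),\,N(n,d)\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $m>b(n,d)$. Take a functional $\varphi$ on $K$ which vanishes on $\mm K$ and in all degrees other than $m$. Put $\psi(\xi)=(-1)^{k-1}\varphi(E(\xi))$ for $\xi\in\Sym^k(F_+)$ and $k>n$. By~\eqref{recursion}, $\psi$ is balanced of weight $m$, so $\psi=\psi_\ell$ for some $\ell$. By~\eqref{linear} and Theorem~\ref{fundamental}, $\varphi$ is then the composition of $K\to\mm/\mm^2=\N$ with $\ell$. Thus every such $\varphi$ vanishes on $K\cap\mm^2$, which means that
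\[
K_m\cap\mm^2\subseteq\mm K.
\]
Choose graded homomorphisms $\iota\colon P\to S$ and $\pi\colon S\to P$ compatible with the maps to $C_{nd}$. Then $\pi\iota$ is the identity on $\nn/\nn^2$, so it is an automorphism. After changing $\pi$ we may assume that $\pi\iota$ is the identity. Now $I_m=\pi\iota(I_m)\subseteq\pi(\mm K)\subseteq\nn I$, which proves the first claim.

A rigid $1$-form is a functional on $F_+/F_+^2$, so $g(1,d)=1$. A rigid $n$-form, extended by zero to $\Sym^{>n-1}(F_+)$, is balanced of level $n-1$. If its weight $m$ exceeds $b(n-1,d)$, it equals some $\psi_\ell$. Since it vanishes on $\Sym^{n+1}(F_+)$, we have $\ell\in Q_m(n,d)$. Now~\eqref{gbound} follows from~\eqref{commutators}.
\end{proof}

\subsection{An exchange identity}
Let $\mu\colon\Sym^n(F_+)\to\Nil_n$ be the linear surjection with $\mu(f^{[n]})=f^n$.

\begin{lemma}\label{exchange}
If $\psi$ is balanced of level $n$, then for all $\xi,\eta\in\Sym^n(F_+)$ and $p\in F$
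\[
\psi\bigl(\mu(\eta)p\odot\xi\bigr)=\psi\bigl(p\mu(\xi)\odot\eta\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $\eta=f^{[n]}$ and $\xi=z^{[n]}$. Extend scalars to power series in a variable $s$. Put $u=1-sf$ and $a=fu^{-1}$, so that $a=f+saf$. Let $u_*$ be the algebra endomorphism of $\Sym(F_+)[[s]]$ extending left multiplication by $u$, and put $e^{sf}=\sum_k s^kf^{[k]}/k!$. For $\omega\in\Sym^{>n}(F_+)$, the series $\zeta=e^{sf}\odot u_*\omega$ satisfies
\[
\frac{d\zeta}{ds}=f\odot\zeta-e^{sf}\odot\LL_au_*\omega=(f+saf)\odot\zeta-\LL_a\zeta=a\odot\zeta-\LL_a\zeta .
\]
By~\eqref{balanced}, $\psi(\zeta)$ does not depend on $s$, that is, $\psi(e^{sf}\odot u_*\omega)=\psi(\omega)$.

By linearity this also holds for $\omega=u^{-1}p\odot z^{[n]}$ with $p\in F_+$. Comparing the coefficients of $s^i$ for $i\leq n$, we get
\[
\psi(f^ip\odot z^{[n]})=\sum_{k=0}^i\frac{(-1)^k}{(i-k)!}\binom nk\,\psi\bigl(p\odot f^{[i-k]}\odot z^{[n-k]}\odot(fz)^{[k]}\bigr).
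\]
The same argument with right multiplication by $1-sz$ gives
\[
\psi(pz^i\odot f^{[n]})=\sum_{k=0}^i\frac{(-1)^k}{(i-k)!}\binom nk\,\psi\bigl(p\odot z^{[i-k]}\odot f^{[n-k]}\odot(fz)^{[k]}\bigr).
\]
For $i=n$ the right-hand sides agree, which proves the lemma for $p\in F_+$. They also agree for $i=n-1$, if we take $p=f$ in the first formula and $p=z$ in the second. This proves the lemma for $p=1$.
\end{proof}

\subsection{High degrees}
We regard a $k$-form $\theta$ as the polynomial function $\theta(f)=\theta(f^{[k]})$ of the coefficients of $f$. From now on, $f_i$ denotes the coefficient of $x_i$ in $f$.

\begin{proposition}\label{descent}
Let $N=N(n,d)$ and $m>2N$. Suppose that there is a non-trivial balanced functional of level $n$ and weight $m$. Then there is an integer $j$, with $1\leq j\leq N-1$, for which the following hold.
\begin{enumerate}
\item[(a)] There is a non-zero rigid $n$-form of weight $m-j$ and height at most $j$.
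\item[(b)] If $j>N(n-1,d)$, there are rigid $n$-forms $\kappa_1,\dots,\kappa_d$ of weight $m-j$, not all zero, such that
\begin{equation}\label{syzygy}
f_1\kappa_1(f)+\dots+f_d\kappa_d(f)=0\qquad\text{for all }f\in F_+.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\psi$ be the given functional. We first remove the long words, by an argument in the spirit of flat extensions of moment matrices~\cite{CF}. For each word $u$ of length $N$, choose $\xi_u\in\Sym^n(F_+)$ of total length $N$ with $\mu(\xi_u)=u$. Define a functional $\ell$ on $F_m$ by
\[
\ell(uv)=\psi(v\odot\xi_u),\qquad |u|=N,\quad |v|=m-N.
\]
Let $\xi\in\Sym^n(F_+)$, $c=\mu(\xi)$ and $p\in F$. Lemma~\ref{exchange} gives
\[
\psi(up\odot\xi)=\psi(pc\odot\xi_u)=\ell(upc),\qquad
\psi(pu\odot\xi)=\psi(cp\odot\xi_u)=\ell(ucp).
\]
The first formula says that
\begin{equation}\label{long}
\psi(w\odot\xi)=\ell(w\mu(\xi))\qquad\text{whenever }|w|\geq N.
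\end{equation}
Taking $w=pu$ and comparing with the second formula, we find $\ell(puc)=\ell(ucp)$. Let $p$ be a letter. Since $m-N-1\geq N$, the element $c$ can be any word of length $m-N-1$. Hence $\ell$ is cyclic.

Replace $\psi$ by $\psi-\psi_\ell/n!$, which is balanced and non-zero. By~\eqref{long}, its restriction to $\Sym^{n+1}(F_+)$ has some height $j\leq N-1$. For $w\in F_j$ consider the $n$-form $\theta_w=\psi(w\odot-)$. It has weight $m-j$ and, if non-zero, height at most $j$. For $a\in F_+$ and $\xi\in\Sym^n(F_+)$, equation~\eqref{balanced} gives
\[
\psi(aw\odot\xi)+\theta_w(\LL_a\xi)=\psi(a\odot w\odot\xi)=\psi\bigl(\LL_w(a\odot\xi)\bigr).
\]
The product $aw\odot\xi$ and every term of $\LL_w(a\odot\xi)$ contain a word longer than $j$. So $\theta_w\circ\LL_a=0$, and likewise $\theta_w\circ\RR_a=0$. Some $\theta_w$ is non-zero, and (a) follows.

For (b), suppose first that $w=\mu(\eta)\in F_j$. If $\xi$ has total length $m-j$, then $\theta_w(\xi)=\psi(\mu(\xi)\odot\eta)=0$, by Lemma~\ref{exchange} and because $m-j>j$. Thus $w\mapsto\theta_w$ vanishes on $F_j\cap\Nil_n$. If $j>N(n-1,d)$, then by~\eqref{commutators} there is $v\in F_{j-1}$ such that the forms $\kappa_i=\theta_{[x_i,v]}$ are not all zero. The equality $\psi(\LL_vf^{[n+1]})=\psi(\RR_vf^{[n+1]})$ says that $\psi([f,v]\odot f^{[n]})=0$. As the height is $j$, only the linear part of $f$ contributes to the commutator. This is~\eqref{syzygy}.
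\end{proof}

Part (a) shows that
\begin{equation}\label{bbound}
b(n,d)\leq\max\{2N(n,d),\;N(n,d)-1+g(n,d)\}.
\end{equation}
Using~\eqref{gbound} and~\eqref{bbound} in turn, with $N(n,d)=1,3,6,10$ for $n=1,2,3,4$, we obtain the following upper bounds for every $d$:
\begin{equation}\label{table}
\begin{array}{c|cccc}
n&1&2&3&4\\ \hline
g(n,d)\leq&1&3&6&12\\
b(n,d)\leq&2&6&12&21
\end{array}
\end{equation}

\subsection{Refined estimates}
We now bring in part (b). Let $J=F_+^2$ be the span of the words of length at least $2$. The following lemma is proved in Appendix~\ref{appendix}.

\begin{lemma}\label{small}
A non-zero rigid $1$-form on $J$ has weight $2$. A non-zero rigid $2$-form on $J$ has weight at most $5$. There is no non-zero rigid $3$-form on $J$ of weight $11$.
\end{lemma}

\begin{proposition}\label{refined}
We have $b(4,d)\leq20$ for every $d$. Moreover, $b(5,2)\leq30$ and $b(6,2)\leq2N(6,2)$.
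\end{proposition}

\begin{proof}
In each case, suppose that there is a non-trivial balanced functional of weight $m>2N(n,d)$, and let $j$ be as in Proposition~\ref{descent}.

\emph{The case $n=4$.} By~\eqref{table} we have $m=21$ and $m-j\leq12$, so $j=9>N(3,d)$. Let $\kappa=\kappa_i$ be a non-zero form in~\eqref{syzygy}. Substituting $f=sx_i+h$ with $h\in J$ gives $s\,\kappa(sx_i+h)=0$ for all $s\in\CC$. Hence $\kappa$ vanishes on $\Sym^4(J)$.

Let $r$ be minimal such that, for some letters $y_1,\dots,y_r$, the form $\gamma=\kappa(y_1\odot\dots\odot y_r\odot-)$ is non-zero on $\Sym^{4-r}(J)$. We have just seen that $r\geq1$, and $r\leq3$ because $\kappa$ has weight $12$. Apply $\LL_a$ or $\RR_a$ to $y_1\odot\dots\odot y_r\odot\xi$, where $\xi\in\Sym^{4-r}(J)$. The terms in which $a$ multiplies some $y_k$ are killed by $\kappa$, by the minimality of $r$. So $\gamma$ is a rigid $(4-r)$-form on $J$ of weight $12-r$. This contradicts Lemma~\ref{small}.

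\emph{Two remarks on $d=2$.} A form is rigid when its derivatives along the vector fields $f\mapsto af$ and $f\mapsto fa$ vanish. These derivatives kill $f_1$ and $f_2$. So if $f_i\omega$ is rigid, then $\omega$ is rigid. Equation~\eqref{syzygy} forces $\kappa_1=f_2\omega$ and $\kappa_2=-f_1\omega$ for a non-zero $(n-1)$-form $\omega$. Therefore
\begin{equation}\label{first}
j>N(n-1,2)\quad\text{implies}\quad m-j-1\leq g(n-1,2).
\end{equation}

Next, let $\theta$ be a non-zero rigid $k$-form of weight $m'$ and height $h\geq2$, with $k\geq4$. Choose $v\in F_{h-2}$ such that the four forms $\theta_{il}=\theta(x_ivx_l\odot-)$ are not all zero. They are rigid, since $\theta$ kills products containing a word longer than $h$. We have $\theta(fa\odot f^{[k-1]})=0$ for $a=vx_l$, and $\theta(af\odot f^{[k-1]})=0$ for $a=x_iv$. These equations read $\sum_if_i\theta_{il}=0$ and $\sum_lf_l\theta_{il}=0$. It follows that $\theta_{11}=f_2^2\omega$, $\theta_{12}=\theta_{21}=-f_1f_2\omega$ and $\theta_{22}=f_1^2\omega$ for a non-zero rigid $(k-3)$-form $\omega$. Hence
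\begin{equation}\label{second}
m'-h-2\leq g(k-3,2).
\end{equation}

\emph{The case $(5,2)$.} Here $m\geq31$ and $j\leq14$. By~\eqref{gbound} and the case $n=4$, we have $g(5,2)\leq20$. So $j\geq11>N(4,2)$. Then~\eqref{first} gives $16\leq g(4,2)$, contrary to~\eqref{table}.

\emph{The case $(6,2)$.} Put $N=N(6,2)\geq21$. If $j>15$, then~\eqref{first} gives $N+1\leq g(5,2)\leq20$, which is false. If $j\leq15$, the $6$-form of Proposition~\ref{descent}(a) has weight at least $28$, and so its height is between $5$ and $15$. Then~\eqref{second} gives $11\leq g(3,2)$, contrary to~\eqref{table}.
\end{proof}

\subsection{A lower bound}
A generator of the highest possible degree forces a relation of twice that degree.

\begin{proposition}\label{lower}
Let $n\geq2$ and $N=N(n,d)$. If $Q_N(n,d)\neq0$, then $\beta(n,d)\geq2N$.
\end{proposition}

\begin{proof}
Take $0\neq\ell\in Q_N(n,d)$. Define a homomorphism $\chi\colon P\to\CC[\varepsilon]/(\varepsilon^3)$ by sending each generator $a$ of degree $N$ to $\varepsilon\ell(a)$, and the other generators to zero. It vanishes in all positive degrees except $N$ and $2N$, and it kills $I_N\subseteq\nn^2$. Suppose that $I_{2N}\subseteq\nn I$. Then $\chi$ kills $I_{2N}$ as well, so it factors through $C_{nd}$.

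Let $u,v\in F_N$. Since $u\in\Nil_n$, the Cayley-Hamilton theorem gives an identity of generic matrices $u=c\cdot1+\sum c_iu_i$. Here the $u_i$ are words, $c$ is an invariant of degree $N$, and the $c_i$ are homogeneous invariants with $0<\deg c_i<N$. Taking the trace, we get $\varepsilon\ell(u)=n\chi(c)$. Multiplying by $v$ before taking the trace, we get
\[
\chi(\Tr uv)=\varepsilon^2\ell(u)\ell(v)/n.
\]
For $x,y\in V$ and $p,q\in F_{N-1}$ we have $\Tr(xp\,yq)=\Tr(py\,qx)$, and so $\ell(xp)\ell(yq)=\ell(yp)\ell(xq)$. The bilinear form $(x,p)\mapsto\ell(xp)$ thus has rank one. Hence there is a hyperplane $V_0\subset V$ such that $\ell$ kills every product of elements of $V$ whose first factor is in $V_0$. As $\ell$ is cyclic, the same holds for any other factor. Therefore $\ell(x^N)\neq0$ for $x\notin V_0$. But $N>n$, so $x^N\in\Nil_{n+1}$, a contradiction.
\end{proof}

\subsection{Outcome}
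For $n,d\geq2$, put
\[
D(n,d)=\begin{cases}
n(n+1)&\text{if $n\leq4$ or $(n,d)=(5,2)$,}\\
2N(6,2)&\text{if $(n,d)=(6,2)$,}\\
\frac16n(n-1)(2n+5)&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{main}
Let $n,d\geq2$. Then $\beta(n,d)\leq D(n,d)$, and for every $D\geq D(n,d)$ the map $t(w)\mapsto\Tr w$ induces an isomorphism
\[
C_{nd}\cong\frac{\CC\bigl[\,t(w): w\text{ a necklace},\ 1\leq|w|\leq D\,\bigr]}{\bigl(E(w_0\odot\dots\odot w_n):\ |w_0|+\dots+|w_n|\leq D\bigr)},
\]
where $w_0,\dots,w_n$ are non-empty words. Moreover,
\[
\beta(3,d)=12,\qquad\beta(4,d)=20,\qquad\beta(5,2)=30,
\]
and $\beta(n,d)\geq2N(n)\geq n(n+1)$ for all sufficiently large $d$.
\end{theorem}

\begin{proof}
By Lemma~\ref{compare}, the upper bound will follow from $b(n,d)\leq D(n,d)$. In the first two cases of the definition of $D(n,d)$, this is contained in~\eqref{table} and Proposition~\ref{refined}. In general, \eqref{gbound}, \eqref{bbound} and $N(n,d)\leq n^2$ give
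\begin{equation}\label{step}
b(n,d)\leq\max\{2n^2,\;b(n-1,d)+n^2-1\}.
\end{equation}
So $b(5,d)\leq50=\sum_{k=1}^5(k^2-1)$. Since $2n^2\leq\sum_{k=1}^n(k^2-1)$ for $n\geq5$, induction gives
\[
b(n,d)\leq\sum_{k=1}^n(k^2-1)=\tfrac16n(n-1)(2n+5).
\]

Let $S'\subset S$ be the polynomial algebra in the statement. It maps onto $C_{nd}$, because $D\geq N(n,d)$. After a homogeneous change of variables, its variables consist of lifts of the minimal generators together with elements of $K$ of degree at most $D$. The kernel of $S'\to C_{nd}$ is generated by the latter and by a copy of $I$, hence in degrees at most $D$. In these degrees $S'$ coincides with $S$, and the presentation follows from Theorem~\ref{fundamental}.

The lower bounds follow from Proposition~\ref{lower}. Its hypothesis holds for $n=3$ and for $(n,d)=(5,2)$ by Lemma~\ref{kuzmin}. It holds for $n=4$, and for every $n$ when $d$ is large, by the facts listed in Subsection~\ref{ss:generators}.
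\end{proof}

\subsection{Final remarks}
If~\eqref{hoge} holds for a given $n$ and all $d$, then Theorem~\ref{main} gives $N(n)=n(n+1)/2$. A proof of Hoge's conjecture for any $n\geq5$ would thus settle an open case of Kuzmin's conjecture. We do not know whether $\beta(n,d)\leq2N(n,d)$ always holds, or whether there is a quadratic bound in general. Using~\cite{Go} in~\eqref{step} lowers the cubic bound slightly, and the same result gives $\beta(6,2)\leq68$.

The presentation in Theorem~\ref{main} is not minimal. For $C_{42}$, the degrees in a minimal one can be deduced from the results of~\cite{EGT}.

\begin{proposition}
A minimal set of defining relations of $C_{42}$ has exactly $105$ elements. Their numbers in degrees $12,13,\dots,20$ are $5,8,15,18,22,18,14,4,1$.
\end{proposition}

\begin{proof}
By~\cite{EGT}, $105$ relations suffice. The listed numbers add up to $105$, so we only need to show that they are lower bounds.

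In the Hironaka decomposition of~\cite{EGT}, $17$ of the $32$ generators form a system of parameters. Dividing by them gives an algebra $A=P'/I'$, where $I'$ is the image of $I$. The algebra $P'$ has $2,2,2,4,4,1$ variables in degrees $5,\dots,10$, and we write $\nn'$ for the ideal they generate. By~\cite{HR}, $A$ is Gorenstein. The list of secondary invariants in~\cite{EGT} shows that the socle degree is $24$ and that $A_{19}$ is spanned by products of three variables. It also gives the row $\dim A_m$ of the following table.
\[
\begin{array}{c|ccccccccccc}
m&10&11&12&13&14&15&16&17&18&19&20\\ \hline
\dim A_m&4&4&2&4&4&4&4&2&2&2&0\\
\dim P'_m&4&4&7&12&19&22&26&30&&&
\end{array}
\]
So $I'$ starts in degree $12$, and $\nn'I'$ starts in degree $17$, where its dimension is at most $10$. This gives the lower bounds up to degree $17$.

An element of $A_6$ orthogonal to $A_5A_{13}$ annihilates $A_5$, and so it is zero because $I'_{11}=0$. Hence $A_{18}=A_5A_{13}$. Thus for $m=18,19,20$ the space $A_m$ is spanned by products of at least three variables. Consequently $(I'/\nn'I')_m$ maps onto the span of the quadratic monomials of degree $m$. There are $14$, $4$ and $1$ of these.
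\end{proof}

\section{Applications to commuting varieties and Calogero-Moser spaces}\label{applications}

The $n$-th invariant commuting variety is the quotient of the variety of commuting pairs of $n\times n$ matrices by conjugation. Its coordinate ring is $B_n=(\CC[x,y]^{\otimes n})^{S_n}$ (see~\cite{Do,Va}), which is minimally generated by the power sums $p_{ij}=\sum_kx_k^iy_k^j$ with $1\leq i+j\leq n$. The Calogero-Moser space $\mathcal C_n$ is the corresponding quotient of the variety of pairs for which $[X,Y]+1$ has rank one. Its coordinate ring has an increasing filtration with associated graded algebra $B_n$~\cite{EG}.

For $n=4$ both rings were presented in~\cite{EGNT} and again in~\cite{EGT}. For general $n$, Domokos~\cite{Do} bounded the degrees of the relations of $B_n$ by $n^2-n+2$, and his bound holds for any number of variables. For two variables our method gives a linear bound.

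\begin{corollary}
Let $n\geq3$. The ideal of relations among the $p_{ij}$ is generated in degrees at most $3n-3$. Lifts of the $p_{ij}$, counted with degree $i+j$, generate $\CC[\mathcal C_n]$, and their ideal of relations is also generated in degrees at most $3n-3$.
\end{corollary}

\begin{proof}
Replace $F$ by $\CC[x,y]$ and words by monomials. The analogue of Theorem~\ref{fundamental} holds for $B_n$ by~\cite{Do}. Now $\Nil_n=(x,y)^n$, so $N=n$. The proofs of the first claim of Lemma~\ref{compare} and of Lemma~\ref{exchange} are unchanged. In the proof of Proposition~\ref{descent}, we define $\ell$ on noncommutative words, using their images in $\CC[x,y]$ as arguments of $\psi$. It is cyclic as before. It is also invariant under exchanging the last two letters, so it is a functional on $\CC[x,y]$. The rest of the proof of (a) is unchanged. Thus a minimal relation of degree $m>2n$ yields a non-zero rigid $n$-form $\theta$ of weight at least $m-n+1$.

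It remains to show that this weight is at most $2n-2$. We may assume that $\theta$ is bihomogeneous of bidegree $(p,q)$ in $(x,y)$, with $p\leq q$. It depends on finitely many coefficients, so it can be evaluated on power series. Rigidity gives $\theta(uf)=\theta(f)$ for every series $u$ with constant term $1$. By Weierstrass preparation, a generic $f$ has the form $u\cdot(cy+h(x))$ with $h(0)=0$. Hence $\theta$ is non-zero on some product $y^{[q]}\odot x^{i_1}\odot\dots\odot x^{i_{n-q}}$. Either $q=n$ and $p=0$, or $p\leq q\leq n-1$. In both cases $p+q\leq2n-2$.

Finally, generators and defining relations of an associated graded algebra lift to generators and defining relations of the filtered algebra, with the same degrees.
\end{proof}

\appendix
\section{Rigid forms in at most three arguments}\label{appendix}

We prove Lemma~\ref{small}. A rigid form stays rigid when new letters are added and it is extended by zero, so we may assume that $d\geq4$. Let $U\subset F_5^*$ be the annihilator of $F_5\cap\Nil_3$.

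\begin{lemma}\label{five}
Let $\phi\in U$.
\begin{enumerate}
\item[(a)] For every word of length $4$ and every $x\in V$, the functional $\phi$ vanishes on the sum of the five insertions of $x$ into that word.
\item[(b)] If $\phi$ is alternating in the first two letters, then $\phi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=3$, the functional~\eqref{model} equals $\pm\cyc([\tau,\alpha_1][\tau,\alpha_2][\tau,\alpha_3])$. Consider its symmetrization and its alternation in the $\alpha_i$. For $\tau=x_4^*$ and $\alpha_i=x_i^*$, both are non-zero on $x_1x_4x_2x_4^2x_3$. Reversal of words acts on them by $-1$ and $+1$, respectively. So they span two non-zero $\GL_d$-submodules of $Q_6(3,d)$ with zero intersection. By Subsection~\ref{ss:generators}, this module has only two irreducible summands. Hence it is spanned by elements $\cyc(pqr)$ with $p,q,r\in\Lie_2=[V^*,V^*]$. The same holds with $d+1$ letters.

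Add a letter $z$. Since $\Nil_3$ is an ideal, $\cyc(\phi z^*)$ kills all fourth powers. So $\phi\mapsto\cyc(\phi z^*)$ embeds $U$ in the part of $Q_6(3,d+1)$ of degree one in $z^*$. By the branching rule, this part is dual to $W(3,2)\oplus W(3,1^2)\oplus W(2,1^3)$. Thus $U$ is multiplicity free, and every $\GL_d$-submodule of $U$ is stable under reversal.

We recover $\phi$ from $\cyc(\phi z^*)$ by putting $z$ in the last position and restricting to $F_5$. This operation turns $\cyc(pqr)$ into a sum of elements $[\alpha,p'q']$ with $\alpha\in V^*$ and $p',q'\in\Lie_2$. Therefore
\[
U\subseteq\Lie_3\Lie_2+\Lie_2\Lie_3,\qquad\text{where }\Lie_3=[V^*,\Lie_2].
\]
The transpose of the sum of all insertions of $x$ is the derivation extending $\alpha\mapsto\alpha(x)$. It kills $\Lie_2$ and $\Lie_3$, which proves (a).

The functionals in (b) form a submodule of $U$, so they are also alternating in the last two letters. Write $\phi=\phi_1+\phi_2$ with $\phi_1\in\Lie_3\Lie_2$ and $\phi_2\in\Lie_2\Lie_3$. Then $\phi_1$ is alternating in the first two letters and $\phi_2$ in the last two. Elements of $\Lie_3$ are fixed by reversal. So one that is alternating in two adjacent positions is totally alternating, and it vanishes by the Jacobi identity. Hence $\phi_1=\phi_2=0$.
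\end{proof}

\begin{proof}[Proof of Lemma~\ref{small}]
Let $\gamma$ be a non-zero rigid $k$-form on $J$, of height $j$. Let $u=1-sf$ with $f\in F_+$. Differentiating in $s$, as in Lemma~\ref{exchange}, shows that $\gamma\circ u_*=\gamma$. So for $p,z\in J$,
\[
\gamma\bigl(u^{-1}p\odot z^{[k-1]}\bigr)=\gamma\bigl(p\odot(uz)^{[k-1]}\bigr).
\]
The right-hand side has degree less than $k$ in $s$. The same argument applies to right multiplication, and we obtain
\begin{equation}\label{window}
\gamma(w\odot-)=0\qquad\text{for }w\in\Nil_kJ+J\Nil_k.
\end{equation}
In particular $j\leq N(k)+1$, which settles $k=1$. Also, $\gamma(w\odot-)$ is a rigid $(k-1)$-form on $J$ for every word $w$ of length $j$.

\emph{Two arguments.} The weight is $j+2$ and $j\leq4$, so we have to exclude $j=4$. Write $(1234|56)$ for $\gamma(y_1y_2y_3y_4\odot y_5y_6)$, where $y_i\in V$. By~\eqref{window} it is alternating in $y_1,y_2$ and in $y_3,y_4$. Rigidity under $\LL_{y_1}$ and $\RR_{y_6}$ gives
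\[
(1234|56)=-(234|156)=(2346|15),
\]
so it is also alternating in $y_2,y_3$. Hence $\gamma(pq\odot r)=\gamma(qp\odot r)$ for $p,q,r\in F_2$. On the other hand, rigidity under $\LL_p$ and $\RR_q$ gives
\[
\gamma(pq\odot r)=-\gamma(pr\odot q),\qquad\gamma(pq\odot r)=-\gamma(rq\odot p).
\]
So $\gamma(pq\odot r)$ is alternating in $p,q,r$. It therefore vanishes, and $j\leq3$.

\emph{Three arguments.} Suppose that $\gamma$ has weight $11$. Then $j\leq7$ and $11-j\leq5$, so $j$ is $6$ or $7$.

Suppose that $j=7$. Choose $\xi$ such that $\Phi(w)=\gamma(w\odot\xi)$ is non-zero on $F_7$. By~\eqref{window}, fixing the first two or the last two letters in $\Phi$ gives an element of $U$. Let $x,y,p,z\in V$ and $v\in F_3$. Insert $x$ into $ypvz$ in each of the first five positions, and then in each of the last five. By Lemma~\ref{five}(a), $\Phi$ kills both sums. Subtracting them, we obtain
\[
\Phi\bigl((xy+yx)\,pv\,z\bigr)=\Phi\bigl(y\,pv\,(xz+zx)\bigr).
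\]
For fixed $v$, call this value $Z(x,y,z;p)$. It is symmetric in $x,y,z$. Moreover $Z(x,x,z;x)=0$, because $x^3\in\Nil_3$. Polarizing $Z(x,x,x;x)=0$ gives
\[
Z(x,x,x;p)=-3Z(x,x,p;x)=0,
\]
so $Z=0$. Thus $\Phi$ is alternating in the first two letters, and $\Phi=0$ by Lemma~\ref{five}(b). This is a contradiction.

Suppose that $j=6$. Then for some $v\in F_4$ the multilinear function
\[
\Gamma(y_1,\dots,y_7)=\gamma(y_6y_7v\odot y_1y_2y_3\odot y_4y_5)
\]
on $V^7$ is non-zero. The form $\gamma$ vanishes on
\begin{gather*}
\LL_{y_1}(y_6y_7v\odot y_2y_3\odot y_4y_5),\qquad
\RR_{y_3}(y_6y_7v\odot y_1y_2\odot y_4y_5),\\
\RR_v(y_6y_7\odot y_1y_2y_3\odot y_4y_5).
\end{gather*}
Each of these has three terms, one of which contains a word of length $7$ and does not contribute. Hence $\Gamma$ changes sign under each of the even permutations
\[
\sigma_1=(24)(35),\qquad\sigma_2=(14)(25),\qquad\sigma_3=(46)(57).
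\]
They generate a transitive group of prime degree, which is therefore primitive. It contains the $3$-cycle $(\sigma_1\sigma_3\sigma_1\sigma_2)^2$, so by Jordan's theorem it is the alternating group on seven points. This group has no non-trivial linear character. Hence $\Gamma=0$, a contradiction.
\end{proof}

\end{document}
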